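\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bullet}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\tg}{\mathbf t}
\newcommand{\so}{\mathbf s}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}

\title{Weak Hopf Algebras and the Symplectic Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the weak Hopf algebra objects in the symplectic category whose product and coproduct have constant rank. They correspond bijectively to full symplectic double groupoids equipped with an admissible Lagrangian bisection of the core, and the antipode is an involution exactly when this bisection is trivial. No $*$-structure, positivity condition or base is assumed; all of these follow from the axioms. Relaxing three identities to inclusions extends the classification to all symplectic double groupoids. This corrects and strengthens Ca\~nez's correspondence between double groupoids and symplectic hopfoids. We also disprove his conjecture on morphisms, and determine exactly which Lagrangian double subgroupoids are morphisms of hopfoids.
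\end{abstract}

\maketitle\thispagestyle{empty}

\section{Introduction}
Canonical relations are the classical counterparts of linear operators. A geometric structure which can be expressed through them therefore comes with a prediction of what its quantization should be. The basic results of this kind are due to Zakrzewski~\cite{Z1,Z2}. He identified symplectic groupoids with strongly positive $*$-monoids in the symplectic category, and symplectic double groups with Hopf algebra objects whose two underlying structures are of this type. In both statements the $*$-structures, which become the groupoid inversions, are part of the data.

Ca\~nez~\cite{C} took up the case of symplectic double groupoids over an arbitrary base. He realized the core as a symplectic quotient and used it as the base of a groupoid-like object, called a \emph{symplectic hopfoid}. His main theorem asserts that hopfoids and symplectic double groupoids are in bijection, and he conjectured that the bijection extends to morphisms. The double groupoids in~\cite{C} have connected source fibers and are \emph{full}, meaning that every corner can be completed to a square. Fullness excludes, in general, the double groupoids which Lu and Weinstein attach to Poisson Lie groups (see \cite{LW,St}). Moreover, with the definition of hopfoid as stated, the bijection fails in both directions. The required transversality does not hold once the double base has positive dimension, and there are hopfoids whose product is not that of a groupoid. We verify both claims in Section~\ref{sec:objects}.

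In this paper we show that the right axioms are those of a weak Hopf algebra~\cite{BNS}, and we find all of their solutions. The data are a symplectic monoid and a symplectic comonoid, both of constant rank, and an antipode $S$. The compatibilities between them are read as identities of relations. We also consider a \emph{lax} version, in which three identities become inclusions. Our main result, Theorem~\ref{thrm:main}, is a bijection
\[
\left\{\begin{array}{c}\text{lax weak Hopf algebra objects}\\ \text{in the symplectic category}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{symplectic double groupoids with an admissible}\\ \text{Lagrangian bisection $\sigma$ of the core}\end{array}\right\}.
\]
Here $\sigma$ is admissible if the union of its conjugates is the set of units of the core. The weak Hopf axioms hold strictly if and only if the double groupoid is full, and $S^2=id$ if and only if $\sigma$ is the unit bisection. Thus \emph{full symplectic double groupoids are exactly the involutive weak Hopf algebra objects, and arbitrary ones are exactly the lax involutive ones}. No connectedness is needed. The two $*$-structures, their positivity, the core, and the source, target and unit of the hopfoid are all conclusions of the theorem. Even for double groups this removes the $*$-structures from Zakrzewski's hypotheses. Remark~\ref{rmk:sharp} shows that the regularity we do assume cannot be omitted.

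As for morphisms, we prove that every Lagrangian double subgroupoid reduces to a Lagrangian subgroupoid of the cores, with no transversality hypothesis. It need not give a morphism of hopfoids, even when the reduction is transversal, so the conjecture of~\cite{C} is false. Theorem~\ref{thrm:morphisms} says exactly when it does, and shows that every morphism between the hopfoids of two full double groupoids arises in this way. A different kind of morphism, based on bibundles, is studied in~\cite{AKR}.

Several algebraic results guided this work. Andruskiewitsch and Natale~\cite{AN1,AN2} built weak Hopf algebras from finite full double groupoids and identified the base with the algebra of the core. Section~\ref{sec:forward} is the relational form of their construction. The twist by $\sigma$ is Nikshych's deformation~\cite[Remark 3.7]{N}, which Schauenburg~\cite{Sch} interprets as a change of Frobenius structure on the base. The identities of Section~\ref{sec:base} are versions of those in~\cite{BNS}. In the converse direction, the closest result we know is the theorem of Lu, Yan and Zhu~\cite{LYZ} that Hopf algebras in the category of finite sets and correspondences come from factorizations of groups. Groupoids themselves are characterized in the category of relations in~\cite{HCC}. The main new step here is the converse in the weak, infinite and smooth setting.

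Section 2 sets up a calculus for monoids of relations and defines weak Hopf algebra objects. Section 3 collects what we need about double groupoids and their cores, without assuming fullness. Section 4 proves the classification. Its key steps are Proposition~\ref{prop:groupoids}, which shows that both structures are groupoids, and Proposition~\ref{prop:untwist}, which extracts the bisection. Section 5 treats hopfoids and their morphisms.

\section{Categories of Relations}

\subsection{Symplectic Monoids}
Manifolds are Hausdorff and second countable. The symplectic manifold $(D,\omega)$ has constant dimension $2n$, but its submanifolds may have components of different dimensions. A \emph{canonical relation} $P\to Q$ is a closed embedded Lagrangian submanifold of $\overline P\times Q$, and $L^t$ is the transpose of $L$. Relations are always composed as relations between sets. A composition is \emph{strongly transversal} if the fiber product which defines it is transversal and is properly embedded by forgetting the intermediate points. It is \emph{clean} if the fiber product is a clean intersection and the forgetful map is a submersion onto a submanifold.

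As in~\cite{C}, a \emph{symplectic monoid} consists of canonical relations $\mm:D\times D\to D$ and $pt\to D$ satisfying the associativity and unit laws, with strongly transversal compositions. We denote by $H\subseteq D$ the Lagrangian submanifold giving the unit. The monoid has \emph{constant rank} if the projection of $\mm$ to $D\times D$ does. A \emph{symplectic comonoid} $(\Delta,\eps)$ is the transpose of a symplectic monoid, and we denote by $V\subseteq D$ the submanifold giving its counit.

We use the following standard facts about symplectic groupoids~\cite{CDW,Z2}. They are symplectic monoids of constant rank, the form $\omega$ is multiplicative, inversion is anti-symplectic, and translation by a Lagrangian bisection is a symplectomorphism.

Identify points with one-point sets. For $X,Y\subseteq D$ put
\[
XY=\mm(X\times Y),\qquad X\bu Y=\Delta^t(X\times Y),
\]
and write $\eps(X)=1$ if $X$ meets $V$ and $\eps(X)=0$ otherwise. Subsets of $D^2$ and $D^3$ are multiplied componentwise using $\mm$. A priori, $ab$ may be empty or have many elements. Strong transversality of the associativity law implies:
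\begin{equation}\label{eq:unique}
\text{if $a\in xyz$, there is exactly one $p\in xy$ with $a\in pz$.}
\end{equation}

The unit laws give each $a$ unique elements $\lambda(a),\rho(a)\in H$ with $\lambda(a)a=a=a\rho(a)$. If $c\in ab$, associativity gives $\rho(a)=\lambda(b)$, $\lambda(c)=\lambda(a)$ and $\rho(c)=\rho(b)$. The corresponding elements of $V$ for the product $\bu$ are denoted $\alpha(a)$ and $\beta(a)$, so that $\alpha(a)\bu a=a=a\bu\beta(a)$. One should picture $a$ as a square with $\lambda,\rho$ to its left and right and $\alpha,\beta$ above and below it.

Call $a'$ a \emph{left inverse} of $a$ if $a'a=\{\rho(a)\}$, and define right inverses similarly. An element with both is \emph{invertible}; the two inverses then agree and are denoted $a^{-1}$. Inverses for $\bu$ are denoted $\bar a$.

If $a$ is invertible and $\rho(a)=\lambda(b)$, then $ab$ is a single point. Indeed, $a^{-1}(ab)=b$ shows that $ab\neq\emptyset$. For $c\in ab$, the equation $a(a^{-1}c)=c$ forces $a^{-1}c=b$, and hence $c=ab$. The same holds for multiplication on the other side. Consequently, if $c\in ab$ and two of $a,b,c$ are invertible, so is the third, and a monoid in which every element is invertible is a groupoid.

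\subsection{Weak Hopf Algebra Objects}
Given a monoid and a comonoid structure on $D$, define
\begin{gather*}
E=\Delta(H),\qquad F=\{(x,y):\eps(xy)=1\},\qquad Y_x=\{y:(x,y)\in E\},\qquad X_y=\{x:(x,y)\in E\},\\
\Pi^L(a)=\bigcup_{\eps(xa)=1}Y_x,\qquad \Pi^R(a)=\bigcup_{\eps(ay)=1}X_y .
\end{gather*}
The \emph{convolution} of two relations $\phi,\psi:D\to D$ is $\phi\star\psi=\mm\circ(\phi\times\psi)\circ\Delta$. It is associative and preserves inclusions. The following are the axioms of~\cite{BNS}, written for relations.

\begin{defn}\label{defn:weak}
A \emph{weak Hopf algebra object} is a symplectic manifold $D$ with a symplectic monoid structure and a symplectic comonoid structure, both of constant rank, and a symplectomorphism $S:D\to D$, such that:
\begin{enumerate}[(W1)]
\item $\Delta(a)\Delta(b)=\Delta(ab)$;
\item $(\Delta\times id)(E)=(E\times H)(H\times E)=(H\times E)(E\times H)$;
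\item $\eps(xyz)=1$ if and only if $\eps(xp)=\eps(qz)=1$ for some $(p,q)\in\Delta(y)$, and also if and only if $\eps(xq)=\eps(pz)=1$ for some $(p,q)\in\Delta(y)$;
\item $id\star S=\Pi^L$, $\;S\star id=\Pi^R$ and $S\star id\star S=S$.
\end{enumerate}
It is \emph{involutive} if $S^2=id$. A \emph{lax} weak Hopf algebra object is defined by replacing (W1) and (W4) with:
\begin{enumerate}
\item[(L1)] $\Delta(a)\Delta(b)\subseteq\Delta(ab)$, $\;E\Delta(a)=\Delta(a)=\Delta(a)E$, and both $\eps\times id$ and $id\times\eps$ send $\Delta(a)\Delta(b)$ to $ab$;
\item[(L4)] $id\star S\subseteq\Pi^L$, $\;S\star id\subseteq\Pi^R$, $\;S\star id\star S=S$ and $id\star S\star id=id$.
\end{enumerate}
\end{defn}

A \emph{grid} for $(a,b,p,q)$ is an array $\left(\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right)$ with $a\in x\bu z$, $b\in y\bu w$, $p\in xy$ and $q\in zw$. Axiom (W1) says that a grid exists if and only if $ab$ meets $p\bu q$. Axiom (L1) keeps the ``only if''. It keeps the ``if'' when one of $a,b$ is replaced by the set $H$, or one of $p,q$ by the set $V$.

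It follows that (L1), (W2) and (W3) are together invariant under three \emph{symmetries}: reversing $\mm$, reversing $\Delta$, and exchanging $(\mm,H)$ with $(\Delta^t,V)$. The last one exchanges $E$ with $F$. Any consequence of these three axioms may therefore be reflected or transposed.

\subsection{The Base Algebra}\label{sec:base}
In this subsection we assume only (L1), (W2) and (W3). Letting the middle variable in (W3) run over $H$ gives
\begin{equation}\label{eq:pairing}
\begin{aligned}
\eps(ab)=1&\iff \eps(ax)=\eps(yb)=1\text{ for some }(x,y)\in E\\
&\iff\eps(ay)=\eps(xb)=1\text{ for some }(x,y)\in E.
\end{aligned}
\end{equation}
Put $Z_x=\Pi^L(x)$ and $H_v=\{h\in H:\alpha(h)=v\}$ for $v\in V$. The \emph{base algebra} is
\[
\B=\{P\subseteq D:\Delta(P)=(P\times H)E=E(P\times H)\}.
\]
Its minimal nonempty members will be called \emph{atoms}.

\begin{lem}\label{lem:base}
Let $P\in\B$.
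\begin{enumerate}[(a)]
\item $\B$ contains $H$ and all $Y_x$ and $Z_x$, and is closed under unions and products. Moreover $PX_y=X_yP$ for all $y$.
\item $Pa=\{q: a\in k\bu q\text{ for some $k$ with }\eps(Pk)=1\}$, and $aP$ is given by the same formula with $\eps(kP)=1$.
\item $\Delta(Pa)=(P\times H)\Delta(a)$ and $\Delta(aP)=\Delta(a)(P\times H)$.
\item $P=\bigcup_{\eps(Px)=1}Y_x=\bigcup_{\eps(PZ_x)=1}Y_x=\bigcup_{\eps(Y_xP)=1}Z_x$.
\item $\Pi^L\star id=id=id\star\Pi^R$. In particular $\bigcup_xZ_xY_x=H$.
\item The members of $\B$ contained in $H$ are the unions of sets $H_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Closure under unions and $H\in\B$ are clear. Fixing the first coordinate in (W2) gives $Y_x\in\B$, and so $Z_x\in\B$. By (L1), $\Delta(P)\Delta(a)=(P\times H)\Delta(a)$, and $\eps\times id$ sends this set to $Pa$. This is the first half of (b), and the second half is its reflection. Part (c) follows from (b) and associativity of $\bu$, and (c) gives closure under products.

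Summing (b) over $a\in H$ gives
\[
P=\bigcup_{\eps(Px)=1}Y_x=\bigcup_{\eps(xP)=1}Y_x .
\]
By~\eqref{eq:pairing}, $\eps(Px)=\eps(PZ_x)$. Also by~\eqref{eq:pairing}, $\eps(zP)=1$ exactly when $\eps(zx)=\eps(Y_xP)=1$ for some $x$. This proves (d). Fixing the outer coordinates in (W2) gives $Y_xX_y=X_yY_x$, which with (d) completes (a).

By definition $(\Pi^L\star id)(a)=(\eps\times id)(E\Delta(a))$, which is $a$. Reversing both $\mm$ and $\Delta$ gives the other identity in (e), and summing the first over $a\in H$ gives the last. Finally, $Y_v=H_v$ for $v\in V$. If $P\subseteq H$, then $\eps(Px)=1$ forces $x\in V$, so (f) follows from (d).
\end{proof}

By (e), every weak Hopf algebra object is also a lax one. By (f), the nonempty sets $H_v$ are atoms which partition $H$. We call them \emph{unit atoms}.

\begin{lem}\label{lem:antipode}
If $S$ and $S'$ are bijections satisfying (L4), and $S(ab)=S(b)S(a)$ for all $a,b$, then $S'=S$.
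\end{lem}

\begin{proof}
By Lemma~\ref{lem:base}(b) and the inclusion $\Pi^L(H)\subseteq H$,
\[
(\Pi^R\star S)(a)=\bigcup_x x\,S(aY_x)=(id\star S)(H)\,S(a)\subseteq S(a).
\]
Reversing $\mm$ and $\Delta$ gives $S\star\Pi^L\subseteq S$. Therefore
\[
S'=S'\star id\star S'=S'\star id\star S\star id\star S'\subseteq\Pi^R\star S\star\Pi^L\subseteq S.\qedhere
\]
\end{proof}

\section{Double Groupoids}

\subsection{Preliminaries}
We use the notation of the previous section for the two structures of a double groupoid.

\begin{defn}
A \emph{double Lie groupoid} is a manifold $D$ with Lie groupoid structures $D\rr H$ and $D\rr V$, with products $ab$ and $a\bu b$, such that $\lambda,\rho:D\to D$ are functors for $\bu$, the maps $\alpha,\beta:D\to D$ are functors for the first product, and
\[
(x\bu z)(y\bu w)=(xy)\bu(zw)
\]
whenever the four inner products are defined. Its \emph{double base} is $M=H\cap V$. It is \emph{symplectic} if both structures are symplectic groupoids for the same form. Following~\cite{MT}, it is \emph{full} if the corner map $(\alpha,\lambda):D\to V\times_MH$ is surjective.
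\end{defn}

The maps $\lambda,\rho$ commute with $\alpha,\beta$, and each inversion is a functor for the other product. The inversions permute the four corner maps, so fullness can be tested at any corner. It is customary to require the corner maps to be submersions, but this is automatic.

\begin{lem}\label{lem:corner}
The set $M$ is a closed submanifold, $H\rr M$ and $V\rr M$ are Lie groupoids, and the corner maps are submersions.
\end{lem}

\begin{proof}
The set $M$ is the image of the smooth idempotent $\lambda\alpha$, so it is a closed submanifold. Let $v\in V$ and let $\zeta$ be tangent to $M$ at $\lambda(v)$. Choose $\xi\in T_vD$ with $T\lambda(\xi)=\zeta$. Then $T\alpha(\xi)\in T_vV$ also maps to $\zeta$, so $\lambda:V\to M$ is a submersion. The same argument applies to $H$.

It remains to show that $T\alpha$ maps $\ker T_a\lambda$ onto $\ker T_{\alpha(a)}(\lambda|_V)$. Left translation by $a$ reduces this to the case $a\in H$. Given $\zeta$ in the second kernel, choose $\xi\in T_aD$ with $T\alpha(\xi)=\zeta$. Then $\xi-T\lambda(\xi)$ lies in the first kernel and maps to $\zeta$.
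\end{proof}

\subsection{The Core}\label{sec:core}
The \emph{core} is $C=\rho^{-1}(M)\cap\beta^{-1}(M)$. It is a groupoid over $M$ with source $\rho$, target $\alpha\lambda$ and product $c\cdot c'=(c\bu\lambda(c'))\,c'$; see~\cite{BM}. By Lemma~\ref{lem:corner} it is a Lie groupoid.

For $c\in C$ put $[c]=c\bu H$. These \emph{classes} partition $\beta^{-1}(M)$, since $y=c\bu\rho(y)$ for a unique $c\in C$ whenever $\beta(y)\in M$. The maps $\rho$ and $\lambda$ send $[c]$ bijectively onto $H_{\rho(c)}$ and $H_{\alpha\lambda(c)}$. The interchange law gives
\begin{equation}\label{eq:classes}
[c][c']=[c\cdot c'],
\end{equation}
where both sides are empty if $c\cdot c'$ is undefined. Define relations $\ee:C\to D$ and $\tg:D\to C$ by
\[
\ee(c)=[c],\qquad \tg(k)=k\,\beta(k)^{-1}\quad\text{for }k\in\rho^{-1}(M).
\]
Then $\tg\circ\ee=id$, and exchanging the two groupoid structures exchanges $\tg$ with $\ee^t$. The next result is due to Mackenzie~\cite{M} and Ca\~nez~\cite[\S3.3]{C} under their standing hypotheses. We include a proof which needs neither fullness nor connectedness.

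\begin{prop}\label{prop:core}
The core of a symplectic double groupoid is a symplectic groupoid. The domains of $\tg$ and $\ee^t$ are coisotropic, and both maps are surjective submersions which pull $\omega|_C$ back to the restriction of $\omega$.
\end{prop}

\begin{proof}
The map $(c,v)\mapsto cv$ is a diffeomorphism $C\times_MV\to\rho^{-1}(M)$, under which $\tg$ is the first projection. Since $\omega$ is multiplicative and vanishes on $V$, its restriction to $\rho^{-1}(M)$ is $\tg^*(\omega|_C)$. The fibers of $\tg$ have dimension $n-\dim M$, which is the codimension of $\rho^{-1}(M)$. They therefore account for the whole kernel of this restriction. So $\rho^{-1}(M)$ is coisotropic and $C$ is symplectic, of dimension $2\dim M$. The formula for $c\cdot c'$ shows that $\omega|_C$ is multiplicative, because $\omega$ vanishes on $H$. The claims about $\ee^t$ follow by symmetry.
\end{proof}

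\begin{lem}\label{lem:bisection}
A subset $\sigma\subseteq C$ is a Lagrangian bisection of $C\rr M$ if and only if $\tau=\sigma\bu H$ is a Lagrangian bisection of $D\rr H$.
\end{lem}

\begin{proof}
As statements about sets, the two bisection conditions are equivalent by the description of $\lambda$ and $\rho$ on classes. Viewed as sections of $\rho$, the bisections are related by $\tau(h)=\sigma(\alpha(h))\bu h$ and $\sigma=\tau|_M$. So one is smooth if and only if the other is. The map $\lambda\tau:h\mapsto\lambda\sigma(\alpha(h))\bu h$ is a diffeomorphism of $H$ if and only if $\alpha\lambda\sigma$ is a diffeomorphism of $M$. Finally $\tau^*\omega=\alpha^*\sigma^*\omega$, and $\alpha:H\to M$ is a surjective submersion.
\end{proof}

\begin{defn}
A Lagrangian bisection $\sigma$ of the core is \emph{admissible} if $\bigcup_{c\in C}c^{-1}\cdot\sigma\cdot c=M$. Equivalently, every element of $\sigma$ whose source equals its target is a unit, and $\sigma\cap M$ meets every orbit of $C$.
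\end{defn}

The unit bisection $\sigma=M$ is always admissible.

\section{Weak Hopf Algebras and Double Groupoids}

\subsection{From Double Groupoids to Weak Hopf Algebras}\label{sec:forward}
Let $D$ be a symplectic double groupoid. Its first product is a symplectic monoid, and the transpose of $\bu$ is a symplectic comonoid. Put $S(a)=\bar a^{-1}$. This is an involutive symplectomorphism which reverses both products. The nonempty sets $Y_x$ are the classes, and
\begin{equation}\label{eq:E}
E=\bigcup_{c\in C}\overline{[c]}\times[c]=\bigcup_{c\in C}S([c]^{-1})\times[c].
\end{equation}
The set-theoretic computations in the next proof go back to~\cite[\S1]{AN1}.

\begin{prop}\label{prop:forward}
These data form a lax involutive weak Hopf algebra object, with $\Pi^L=\ee\circ\tg$. Axiom (W1) holds if and only if $D$ is full, and in that case (W4) holds too.
\end{prop}

\begin{proof}
The inclusion in (L1) is the interchange law. The grid $\left(\begin{smallmatrix}\lambda(p)&p\\ \lambda(q)&q\end{smallmatrix}\right)$ and its images under the symmetries give the rest of (L1). If $ab=p\bu q$, the grids for $(a,b,p,q)$ are exactly
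\begin{equation}\label{eq:grids}
\begin{pmatrix}x&x^{-1}p\\ \bar x\bu a&(\bar x\bu a)^{-1}q\end{pmatrix},\qquad\text{where }\alpha(x)=\alpha(a)\text{ and }\lambda(x)=\lambda(p).
\end{equation}
So fullness implies (W1). For the converse, apply (W1) to $vv^{-1}=h\bu\bar h$, where $(v,h)\in V\times_MH$.

If $x\bu y\bu z=h\in H$, then $y=y_1y_2$ with $y_1=\bar x\bu h\bu\lambda(\bar z)\in Y_x$ and $y_2=\rho(\bar x)\bu h\bu\bar z\in X_z$. Conversely, if $y=y_1y_2$ with $y_1\in Y_x$ and $y_2\in X_z$, then $\beta(y_1),\alpha(y_2)\in M$, and
\[
x\bu y\bu z=(x\bu y_1\bu\lambda(z))\,(\rho(x)\bu y_2\bu z)\in H.
\]
This is the first equality in (W2). The rest of (W2) and (W3) follow by symmetry.

Suppose that $Y_z\neq\emptyset$ and $zk\in V$. Then $\alpha(z)\in M$, so $\rho(k)\in M$ and $z=\alpha(k)k^{-1}$. Conversely, for $\rho(k)\in M$ this $z$ satisfies $zk\in V$ and $z\bu\tg(k)=\lambda(k)$. Hence $\Pi^L(k)=Y_z=[\tg(k)]$, that is, $\Pi^L=\ee\circ\tg$.

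Let $k=p\bu q$. The product $pS(q)$ is defined exactly when $\rho(k)\in M$, and then
\[
z\bu(pS(q))=(\alpha(k)\bu p)(k\bu\bar q)^{-1}=\lambda(p).
\]
So $pS(q)$ is the element of $\Pi^L(k)$ with left side $\lambda(p)$. Here $p$ is an arbitrary square with $\alpha(p)=\alpha(k)$. Thus $id\star S\subseteq\Pi^L$, with equality if $D$ is full. Reversing both products gives the same statement for $S\star id$ and $\Pi^R$.

Now $id\star S\star id\subseteq\Pi^L\star id=id$, and the factorization $a=a\bu\bar a\bu a$ gives equality. Applied to the double groupoid with $\mm$ reversed, this identity says that the union of the sets $rS(q)p$ over all factorizations $a=p\bu q\bu r$ is $a$. Applying $S$ gives $S\star id\star S=S$.
\end{proof}

\subsection{Twisting by a Bisection}\label{sec:twist}
Keep the notation of Section~\ref{sec:forward}. Let $\sigma$ be an admissible bisection and $\tau=\sigma\bu H$. Following~\cite{N}, set
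\[
\Delta_\sigma(a)=\Delta(a)(H\times\tau),\qquad \eps_\sigma(a)=\eps(a\tau^{-1}),\qquad S_\sigma(a)=\tau^{-1}S(a)\tau .
\]

\begin{prop}\label{prop:twist}
Together with $\mm$, these data form a lax weak Hopf algebra object. It is a weak Hopf algebra object if and only if $D$ is full, and it is involutive if and only if $\sigma=M$.
\end{prop}

\begin{proof}
The sets $\tau^{\pm1}$ are unions of classes, so they lie in $\B$. By Lemma~\ref{lem:base}(c), $(\Delta_\sigma,\eps_\sigma)$ is the transport of $(\Delta,\eps)$ by the symplectomorphism $a\mapsto a\tau$. It is thus a symplectic comonoid of constant rank. Likewise $S_\sigma$ is a symplectomorphism.

We use Sweedler's notation $(a_1,a_2)$ for the elements of $\Delta(a)$, with a union over them understood. We claim that
\begin{equation}\label{eq:absorb}
E(H\times\tau)E=E,\qquad S(a_1)\tau a_2=S(a_1)a_2,\qquad a_1S(\tau)S(a_2)=a_1S(a_2).
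\end{equation}
By~\eqref{eq:classes} and~\eqref{eq:E}, the set $E(H\times\tau)E$ is the union of the sets $S([d\cdot c]^{-1})\times[d\cdot\sigma\cdot c]$. By admissibility, such a set is nonempty exactly when $d$ and $c$ are composable at a point of $\sigma\cap M$, and then $d\cdot\sigma\cdot c=d\cdot c$. Every arrow of $C$ has such a factorization, which proves the first identity. For the other two, write $\Delta(a)=E\Delta(a)=\Delta(a)E$ and use~\eqref{eq:E} together with $\bigcup_c[c]^{-1}\tau[c]=H$.

The first identity gives
\[
\Delta_\sigma(a)\Delta_\sigma(b)=\Delta(a)\Delta(b)(H\times\tau).
\]
This yields the first two parts of (L1), and shows that (W1) is equivalent to its untwisted form. Applying $id\times\eps_\sigma$ gives $ab$. Applying $\eps_\sigma\times id$ and Lemma~\ref{lem:base}(c) gives $a(b\tau^{-1})\tau=ab$.

Each of the three sets in (W2) is multiplied on the right by $H\times\tau\times\tau$, because $\tau\times H$ commutes with $E$. The two twisted conditions in (W3) read
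\[
\eps(xy_1\tau^{-1})\,\eps(y_2\tau z\tau^{-1})=1\qquad\text{and}\qquad\eps(xy_2)\,\eps(y_1z\tau^{-1})=1 .
\]
By the untwisted axiom, applied to $y\tau^{-1}$ and to $y$ respectively, each is equivalent to $\eps(xyz\tau^{-1})=1$.

Put $b=a\tau^{-1}$. The definitions give $\Pi^L_\sigma(a)=\Pi^L(b)\tau$ and $\Pi^R_\sigma(a)=\Pi^R(a)$, and the latter set commutes with $\tau$ by Lemma~\ref{lem:base}(a). Taking convolutions on the left with respect to $\Delta_\sigma$, we obtain from~\eqref{eq:absorb}
\begin{align*}
(id\star S_\sigma)(a)&=b_1S(\tau)S(b_2)\tau=b_1S(b_2)\tau,\\
(S_\sigma\star id)(a)&=\tau^{-1}S(a_1)\tau a_2\tau=\tau^{-1}S(a_1)a_2\tau,\\
(id\star S_\sigma\star id)(a)&=b_1S(\tau)S(b_2)\tau b_3\tau=b_1S(b_2)b_3\tau=a,\\
(S_\sigma\star id\star S_\sigma)(a)&=\tau^{-1}S(a_1)\tau a_2S(\tau)S(a_3)\tau=S_\sigma(a).
\end{align*}
So (L4) holds, and (W4) holds if $D$ is full.

Finally, $S([c])$ is one of the sets $X_y$, so it commutes with $\tau$. Hence $S_\sigma^2([c])=\tau^{-1}[c]\tau$. If $S_\sigma^2=id$, taking $c\in M$ shows that every element of $\sigma$ has equal source and target, so $\sigma=M$. The converse is clear.
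\end{proof}

\begin{ex}
Let $N$ be a symplectic manifold. The manifold $N\times\overline N\times\overline N\times N$ is a full symplectic double groupoid, in which a square is the list of its four vertices. Its core is the pair groupoid of $N$. The admissible bisections are the graphs of the symplectomorphisms of $N$ which have a fixed point. So non-involutive weak Hopf algebra objects exist.
\end{ex}

\subsection{Recovering the Two Groupoids}
From here through Theorem~\ref{thrm:main}, $D$ is an arbitrary lax weak Hopf algebra object. Put $B=\pr_2E$. This is the union of all members of $\B$, so it is closed under products.

\begin{lem}\label{lem:invertible}
Every element of $B$ is invertible, and its inverse lies in $B$.
\end{lem}

\begin{proof}
Call $(Z,Y)$ a \emph{dual pair} if $Z$ and $Y$ are nonempty members of $\B$ with $Z\subseteq Z_x$ and $Y\subseteq Y_x$ for some $x$. By Lemma~\ref{lem:base}(d) and (e), a dual pair satisfies
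\begin{equation}\label{eq:dual}
ZY\subseteq H,\qquad\text{and}\qquad \eps(YP)=1\implies Z\subseteq P\quad\text{for }P\in\B.
\end{equation}
Call a unit atom $w$ \emph{good} if $(w,w)$ is a dual pair.

\emph{Step 1. If $(Z,Y)$ is a dual pair and $w$ is a unit atom with $ZwY\neq\emptyset$, then $w$ is good.}
By Lemma~\ref{lem:base}(d) there is $Q\in\B$ with $\eps(wYQ)=1$. After shrinking $Q$ we may assume that $Q=Qw'$ for a unit atom $w'$. Applying~\eqref{eq:dual} to the pair $(Z,wY)$ gives $Z\subseteq Q$. Since $Zw\neq\emptyset$, we get $w'=w$.

Lemma~\ref{lem:base}(d), applied to the atom $w$, also gives a dual pair $(Z',w)$. Since $\eps(wYQ)=1$, we have $Z'\subseteq YQ$ by~\eqref{eq:dual}. Therefore $Z'=Z'w\subseteq H$, so $Z'\subseteq w$ and $Z'=w$.

\emph{Step 2. If $y\in B$ and $\lambda(y)$ lies in a good atom $w$, then $y$ has a left inverse $z\in B$ with $\lambda(y)\in yz$.}
Choose $P\in\B$ with $y\in P=wP$. By Lemma~\ref{lem:base}(d) there is $x$ with $y\in Y_x$ and $\eps(PZ_x)=1$. As $w$ is good, \eqref{eq:dual} gives $w\subseteq PZ_x$. So $\lambda(y)\in y'z$ for some $y'\in P$ and $z\in Z_x$. Then $y\in y'(zy)$, while $zy\subseteq Z_xY_x\subseteq H$. Hence $zy=\{\rho(y)\}$ and $y'=y$.

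\emph{Step 3. In the situation of Step 2, $z=y^{-1}$.}
Let $c\in yz$. Then $c\in B$ and $\lambda(c)=\rho(c)=\lambda(y)\in w$. By Step 2, $c$ has a left inverse $c'\in B$. Since $\lambda(c')\in w$, the element $c'$ has a left inverse too. So $c'$ is invertible, and hence so is $c$. It follows that $cy$ is a point, and $cy\subseteq yzy=\{y\}$. This holds for every $c\in yz$, so~\eqref{eq:unique} shows that $yz=\{\lambda(y)\}$.

\emph{Step 4.} Let $y\in B$ be arbitrary. By Lemma~\ref{lem:base}(e), $\lambda(y)\in zy_0$ for some $z\in Z_x$ and $y_0\in Y_x$. By Step 1, the unit atom containing $\lambda(y_0)$ is good, so $y_0$ is invertible by Step 3. Thus $y_0y$ is a point of $B$ with left side $\lambda(y_0)$, and it is invertible by Step 3 again. Hence $y$ is invertible, and $y^{-1}=(y_0y)^{-1}y_0\in B$.
\end{proof}

The proof used only~\eqref{eq:unique}, (L1), (W2) and (W3). By symmetry, the elements of $\pr_1E$ are invertible, and those of $\pr_1F$ and $\pr_2F$ are invertible for $\bu$. The antipode now spreads invertibility to all of $D$.

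\begin{prop}\label{prop:groupoids}
Both products make $D$ a symplectic groupoid.
\end{prop}

\begin{proof}
Let $a\in D$. Since $id\star S\star id=id$, there are $p,q,r$ with $a\in p\bu q\bu r$ and $a\in pS(q)r$. Choose $k\in p\bu q$ with $a\in k\bu r$.

Every $y\in pS(q)$ lies in $Z_k\subseteq B$. So $y$ is invertible and $yr$ is a point. That point is $a$, since $Z_kr\subseteq(\Pi^L\star id)(a)$. By~\eqref{eq:unique}, $pS(q)$ is a single invertible element $y$. The same argument with $\Pi^R$ shows that $S(q)r$ is a single invertible element $y'$. Then $y^{-1}p$ and $ry'^{-1}$ are left and right inverses of $S(q)$. So $S(q)$, $p$, $r$ and finally $a$ are invertible.

Next let $k'$ be any element of $p\bu q$. Then $y\in Z_{k'}$, so $k'\in\pr_2F$ is invertible for $\bu$, and $k'\bu r$ is a point $a'$. We have $a\in yr\subseteq(\Pi^L\star id)(a')$, so $a'=a$. By~\eqref{eq:unique} for $\bu$, the set $p\bu q$ is a single $\bu$-invertible element. The same holds for $q\bu r$, and as before $a$ is invertible for $\bu$. So both products are groupoids of sets.

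It remains to prove smoothness, and it suffices to treat $\mm$. Let $\Gamma\subseteq D^3$ be its graph. The projection $\Gamma\to D\times D$ is injective and has constant rank, so it is an immersion:
\begin{equation}\label{eq:immersion}
(0,0,\zeta)\in T\Gamma\implies\zeta=0.
\end{equation}
By strong transversality of the unit laws, $\Gamma\cap(H\times D\times D)$ and $\Gamma\cap(D\times H\times D)$ are transversal intersections which project diffeomorphically to the diagonal of $D$. So $\lambda$ and $\rho$ are smooth retractions onto $H$. It also follows that $(\xi,0,0)\in T_{(h,h,h)}\Gamma$ implies $\xi=0$ for $h\in H$.

Suppose that $T_a\lambda$ is not onto $T_hH$, where $h=\lambda(a)$. On $\Gamma$, the right side of the first entry equals the left side of the second. Hence the first projection $T_{(h,a,a)}\Gamma\to T_hD$ is not onto. As $\Gamma$ is Lagrangian, there is $\xi\neq0$ with $(\xi,0,0)\in T_{(h,a,a)}\Gamma$. The bracketing $(ha)a^{-1}$ then shows that $(\xi,0,0,0)$ is tangent to the graph of the triple product at $(h,a,a^{-1},h)$. Strong transversality for the bracketing $h(aa^{-1})$ gives $\zeta$ with
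\[
(0,0,\zeta)\in T_{(a,a^{-1},h)}\Gamma,\qquad(\xi,\zeta,0)\in T_{(h,h,h)}\Gamma .
\]
Then $\zeta=0$ by~\eqref{eq:immersion}, and so $\xi=0$, a contradiction.

Thus $\lambda$, and likewise $\rho$, is a submersion. The composable pairs form a manifold of dimension $3n$. The projection from $\Gamma$ to this manifold is a bijective immersion, hence a diffeomorphism, so the product is smooth. Left translations are then diffeomorphisms between fibers of $\lambda$. So $(a,b)\mapsto(a,ab)$ is a diffeomorphism onto $\{(a,c):\lambda(a)=\lambda(c)\}$, and inversion is smooth. Since $\Gamma$ is Lagrangian, the groupoid is symplectic.
\end{proof}

\subsection{From Weak Hopf Algebras to Double Groupoids}
The two groupoids just obtained need not form a double groupoid. The obstruction is the union $\tau$ of those atoms of $\B$ which meet $V$.

\begin{lem}\label{lem:atoms}
\begin{enumerate}[(a)]
\item The atoms partition $B$, and each member of $\B$ is a union of atoms. Under multiplication of subsets, the atoms form a groupoid whose units are the unit atoms. Both $\lambda$ and $\rho$ map each atom bijectively onto a unit atom.
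\item The set $\tau$ is a Lagrangian bisection of $D\rr H$, and $\bigcup_cc^{-1}\tau c=H$, where $c$ runs over the atoms.
\item The set $G=E(H\times\tau^{-1})$ is a subgroupoid of $D\times D\rr H\times H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x\in\pr_2F$. By~\eqref{eq:pairing}, $\eps(Px)=1$ for some $P\in\B$. If $y\in Y_x$ and $h=x\bu y$, then $y\in Ph$ by Lemma~\ref{lem:base}(b). Thus
\begin{equation}\label{eq:right}
\rho(y)=x\bu y\qquad\text{for }x\in\pr_2F,\ y\in Y_x .
\end{equation}
So $\rho$ maps $Y_x=\bar x\bu H$ bijectively onto $H_{\alpha(x)}$. By Lemma~\ref{lem:base}(d), every member of $\B$ is a union of such sets. Consequently, a nonempty member which $\rho$ maps injectively into a unit atom is an atom, and the atoms are exactly the nonempty $Y_x$ with $x\in\pr_2F$. By reflection, $\lambda$ also maps each atom bijectively onto a unit atom. A product of two atoms is therefore empty or an atom.

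If an atom $Y_x$, with $x\in\pr_2F$, contains some $h\in H$, then~\eqref{eq:right} gives $x=\alpha(h)$. So it is a unit atom. Now let $y$ lie in an atom $c$. By Lemma~\ref{lem:invertible}, $y^{-1}$ lies in an atom $d$. The atom $dc$ meets $H$, so it is a unit atom, and $c=d^{-1}$. This shows that atoms are invertible, and that $c$ is the only atom containing $y$.

(b) Let $u=H_v$ be a unit atom and $h\in u$. From $(v,h)\in\Delta(u)=E(u\times H)$ we get $\rho(v)\in u$. The element $x=\rho(v)$ lies in $\pr_2F$, and $Y_x$ contains $\beta(x)\in V$. So $Y_x$ is an atom which meets $V$, and $\rho(Y_x)=u$.

There is only one such atom. Indeed, the last formula in Lemma~\ref{lem:base}(d) gives $x_0$ with $Z_{x_0}=u$ and $Y_{x_0}\neq\emptyset$. Any atom $c$ with $\rho(c)=u$ and $\eps(c)=1$ satisfies $\eps(cZ_{x_0})=1$, and so contains $Y_{x_0}$.

Thus $\rho:\tau\to H$ is bijective, and by reflection so is $\lambda:\tau\to H$. By~\eqref{eq:right} and its reflection, their inverses are
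\[
h\mapsto\overline{\rho\alpha(h)}\bu h\qquad\text{and}\qquad h\mapsto\overline{\lambda\alpha(h)}\bu h .
\]
These maps are smooth. They pull $\omega$ back to zero, since $\omega$ is multiplicative for $\bu$ and vanishes on $H$. So $\tau$ is a Lagrangian bisection.

Let $x\in\pr_2F$ with $Y_x=c$ an atom. By~\eqref{eq:pairing}, $Z_x\neq\emptyset$. For any atom $d\subseteq Z_x$, the atom $\tau d^{-1}$ satisfies $\eps(\tau d^{-1}Z_x)=1$, so it equals $c$ by Lemma~\ref{lem:base}(d). Hence $Z_x=c^{-1}\tau$. Since $Z_x=\emptyset$ for $x\notin\pr_2F$, Lemma~\ref{lem:base}(e) becomes $\bigcup_cc^{-1}\tau c=H$.

(c) For $P\in\B$ put $\kappa(P)=\Pi^R(P)$ and $K=\{k:\eps(Pk)=1\}$. The set $\kappa(P)$ lies in the base algebra of $D$ with $\Delta$ reversed. By~\eqref{eq:pairing}, $\eps(\kappa(P)k)=\eps(Pk)$. So Lemma~\ref{lem:base}(b) and its reflection give $Pa=\overline K\bu a$ and $\kappa(P)a=a\bu\overline K$. In particular $\overline K=PV$, so
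\[
Pa=(PV)\bu a,\qquad\kappa(P)a=a\bu(PV).
\]
The first formula gives $PQV=(PV)\bu(QV)$ for $P,Q\in\B$. The second then gives $\kappa(PQ)=\kappa(Q)\kappa(P)$ and $\kappa(H)=H$.

Let $c$ be an atom and $x\in\kappa(c)$. Since $\kappa(c)=\kappa(c)\kappa(cc^{-1})$, the unit $\rho(x)$ lies in $\kappa(c^{-1})\kappa(c)$. So $xx'$ is defined for some $x'\in\kappa(c^{-1})$. This product lies in $\kappa(c^{-1}c)\subseteq H$, so $x'=x^{-1}$. It follows that $\bigcup_c\kappa(c^{-1})\times c$ is closed under inverses as well as products.

By (a), the set $X_y$ depends only on the atom $c$ containing $y$; denote it $X_c$. For atoms $c$ and $d$, we have $\eps(dc)=1$ exactly when $c=d^{-1}\tau$. Hence $\kappa(d)=X_{d^{-1}\tau}$, and
\[
E=\bigcup_cX_c\times c=\bigcup_c\kappa(c^{-1})\times c\tau .
\]
So $G$ is the subgroupoid found above.
\end{proof}

\begin{prop}\label{prop:untwist}
Put $\Delta_0(a)=\Delta(a)(H\times\tau^{-1})$, and let $\bu_0$ be its transpose. Then $\mm$ and $\bu_0$ form a symplectic double groupoid, and $\tau=\sigma\bu_0H$ for an admissible bisection $\sigma$ of its core.
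\end{prop}

\begin{proof}
By Lemma~\ref{lem:base}(c), $\bu_0$ is the transport of $\bu$ by the symplectomorphism $a\mapsto a\tau^{-1}$. So it is a symplectic groupoid product. We have $\Delta_0(H)=G$, $GG=G$ and $GE=E$. Together with (L1), this gives
\[
G\Delta(a)=\Delta(a),\qquad \Delta_0(a)=\Delta(a)G,\qquad G\Delta_0(a)=\Delta_0(a)=\Delta_0(a)G .
\]
Therefore
\[
\Delta_0(a)\Delta_0(b)=\Delta(a)G\Delta(b)G=\Delta(a)\Delta(b)G\subseteq\Delta_0(ab),
\]
which is the interchange law.

Let $a=p\bu_0q$. Since $(p,q)\in G\Delta_0(a)$ and $G$ is a subgroupoid, $(\lambda(p),\lambda(q))\in G$. So $h=\lambda(p)\bu_0\lambda(q)$ is defined and lies in $H$. The interchange law gives $ha=a$, so $h=\lambda(a)$. Thus $\lambda$, and likewise $\rho$, is a functor for $\bu_0$. In particular they commute with the side maps $\alpha_0,\beta_0$ of $\bu_0$. If $ab$ is defined, then so is $\alpha_0(a)\alpha_0(b)$, and the interchange law shows that it equals $\alpha_0(ab)$. The same holds for $\beta_0$. So we have a symplectic double groupoid.

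Its classes are the nonempty slices $\{y:(x,y)\in G\}=Y_x\tau^{-1}$, and they partition $B$. Every atom $c$ is a class, because the atom $c\tau$ is of the form $Y_x$. So the atoms are exactly the classes, and $\tau=\sigma\bu_0H$ for a subset $\sigma$ of the core. Lemma~\ref{lem:bisection} shows that $\sigma$ is a Lagrangian bisection. Lemma~\ref{lem:atoms}(b) and~\eqref{eq:classes} show that it is admissible.
\end{proof}

We can now assemble the classification.

\begin{thrm}\label{thrm:main}
Let $D$ be a symplectic manifold. The construction of Section~\ref{sec:twist} is a bijection from the pairs consisting of a symplectic double groupoid structure on $D$ and an admissible bisection $\sigma$ of its core, onto the lax weak Hopf algebra structures on $D$. Under this bijection:
\begin{enumerate}[(i)]
\item the structure is a weak Hopf algebra object if and only if the double groupoid is full;
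\item the structure is involutive if and only if $\sigma=M$.
\end{enumerate}
In particular, symplectic double groupoids are the same as lax involutive weak Hopf algebra objects, and full ones are the same as involutive weak Hopf algebra objects.
\end{thrm}

\begin{proof}
Proposition~\ref{prop:twist} shows that the construction is well defined and gives (i) and (ii). By Proposition~\ref{prop:untwist}, the product and coproduct of any lax weak Hopf algebra object come from such a pair. So does the counit, which is determined by the coproduct. The map $S_\sigma$ reverses products, so it equals the given antipode by Lemma~\ref{lem:antipode}. This proves surjectivity.

For injectivity, start from a pair. The atoms of the twisted structure are the classes $[c]$. A class meets $V$ only when $c\in M$, so $[c]$ meets the twisted counit $V\tau$ exactly when $c\in\sigma$. Thus $\tau$ is determined by the twisted structure, and hence so are $\Delta$ and $\sigma$.
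\end{proof}

A Hopf algebra object in the sense of~\cite[\S2.6]{C} satisfies (W1), has $E=H\times H$ and $\eps(ab)=\eps(a)\eps(b)$, and has an antipode in the usual sense. These imply (W2)--(W4), and $H$ is then the only atom. So the core is a point, and we obtain the following.

\begin{cor}
Every Hopf algebra object in the symplectic category whose product and coproduct have constant rank is a full symplectic double group. In particular, its antipode is an involution, and its monoid and comonoid carry strongly positive $*$-structures.
\end{cor}

\begin{rmk}\label{rmk:sharp}
Neither regularity condition on the monoid and comonoid can be dropped.

For constant rank, take $D=T^*\mathbb R\times\mathbb Z/2$. Let both products be
\[
(x,p,i)(x,p',j)=(x,\;p+p'+ij\,x^{1/3},\;i+j),\qquad i,j\in\{0,1\},
\]
and let $S=id$. Using $x^{1/3}$ as a coordinate when $i=j=1$ shows that the graph is a closed Lagrangian submanifold. In any triple product, at most one multiplication involves $x^{1/3}$ and the other is ordinary addition, so the monoid axioms are strongly transversal. As a set, $D$ is a full double groupoid with $H=V=M$, so (W1)--(W4) hold. But inversion is not smooth.

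For strong transversality, take $D=K\sqcup\{v\}$, where $K$ is a nontrivial finite abelian group. Let both products restrict to the group law on $K$. Put $kv=vk=v$, $vv=K$ and $v\bu v=v$, with $k\bu v=v\bu k=\emptyset$. With $H=\{1\}$, $V=\{1,v\}$ and $S=id$, a direct check gives (W1)--(W4). Here~\eqref{eq:unique} fails for $vvv$, and $\mm$ is not a groupoid product.
\end{rmk}

\section{Symplectic Hopfoids}

\subsection{Objects}\label{sec:objects}
A symplectic hopfoid~\cite[\S4.2]{C} consists of a strongly positive $*$-comonoid $D$, a symplectic submanifold $C$, and relations $\tg,\so,\ee,\mm,\mathbf i$. These are the target, source, unit, product and antipode. They satisfy (W1) and the relational forms of the groupoid axioms, such as $\tg\circ\ee=id$ and $id\star\mathbf i=\ee\circ\tg$, and all compositions are required to be strongly transversal.

The data which~\cite{C} attaches to a full symplectic double groupoid are the relations $\tg,\ee,\mm,\Delta$ above, with $\mathbf i=S$ and $\so=\tg\circ S$. By Proposition~\ref{prop:forward}, the base of the hopfoid is recovered from the weak Hopf algebra object by factoring $\Pi^L$ as $\ee\circ\tg$. The next two statements explain why Definition~\ref{defn:weak} differs from the definition of a hopfoid.

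\begin{prop}\label{prop:clean}
In a symplectic double groupoid, the composition defining $\Delta(a)\Delta(b)$ is clean, and its nonempty fibers have dimension $\dim M$. It is therefore not strongly transversal if $\dim M>0$.
\end{prop}

\begin{proof}
The points of the fiber product are the grids. The quadruples with $ab=p\bu q$ form a manifold. By~\eqref{eq:grids}, the grids form the pullback to this manifold of the corner map $(\alpha,\lambda)$. That map is a submersion by Lemma~\ref{lem:corner}, and its fibers have dimension $2n-(2n-\dim M)$. The same description in the double Lie groupoid $TD$ shows that every solution of the linearized equations is tangent to the manifold of grids. So the intersection is clean. Finally, the fiber over $(m,m,m,m)$ is nonempty for every $m\in M$.
\end{proof}

So the transversality clause in the definition of a hopfoid must be weakened. Weakening it does not repair the converse, as the following example satisfies that clause.

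\begin{ex}
Let $N$ be a connected manifold of positive dimension. On $N\times N$ consider the smooth maps
\[
(x,y)(z,w)=(x,w),\qquad i(x,y)=(y,x),\qquad t(x,y)=x,\qquad s(x,y)=y,\qquad e(x)=(x,x),
\]
with the diagonal map as coproduct. The product is associative, and $i$ is an involution which reverses it. We have $te=se=id$ and $ti=s$, and for every $a\in N\times N$,
\[
a\,i(a)=et(a),\qquad i(a)\,a=ies(a),\qquad et(a)\,a=a=a\,ies(a).
\]
Thus every diagram in the definition of a hopfoid commutes as a diagram of smooth maps.

Cotangent lifts of smooth maps compose functorially and strongly transversally~\cite[\S2.4]{C}. The lifts of $t$ and $s$ are reductions, and that of $e$ is a coreduction. Embed $T^*N$ symplectically in $T^*(N\times N)$ by $(x,\xi)\mapsto((x,\xi/2),(x,\xi/2))$. We obtain a symplectic hopfoid $T^*(N\times N)\rr T^*N$. Its product restricts to the product above on the zero section, where cancellation fails. So it does not come from a double groupoid.
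\end{ex}

\subsection{Morphisms}
Let $D$ and $D'$ be symplectic double groupoids, with untwisted structures. A \emph{Lagrangian double subgroupoid} is a canonical relation $L:D\to D'$ which is a Lie subgroupoid of $\overline D\times D'$ for both products. These are the morphisms of double groupoids proposed in~\cite[\S4.5]{C}. There they are reduced to the cores under a transversality assumption, which turns out to be unnecessary.

\begin{prop}\label{prop:reduce}
For any Lagrangian double subgroupoid $L$, the set $L_c=L\cap(C\times C')$ is a Lagrangian Lie subgroupoid of $\overline C\times C'$. Moreover
\[
\tg'\circ L\circ\tg^t=\so'\circ L\circ\so^t=(\ee')^t\circ L\circ\ee=L_c,
\]
and these compositions are clean.
\end{prop}

\begin{proof}
Replacing $D$ by $\overline D\times D'$, we may assume that $L\subseteq D$. Then $L$ is a double Lie groupoid with double base $L_M=L\cap M$ and core $L_c$. So $L_c$ is a closed Lie subgroupoid of $C$. As in Proposition~\ref{prop:core}, $\tg$ restricts to a surjective submersion $L\cap\rho^{-1}(M)\to L_c$.

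Let $\xi$ be tangent to both $L$ and $\rho^{-1}(M)$. Then $T\rho(\xi)\in TL\cap TM$ is fixed by the differential of $\alpha\rho$, which retracts $L$ onto $L_M$. So $T\rho(\xi)\in TL_M$. Since $\rho:L\to L\cap H$ is a submersion, $\xi$ is tangent to $L\cap\rho^{-1}(M)$. The intersection is thus clean, and $TL_c$ is the linear symplectic reduction of $TL$. Hence $L_c$ is Lagrangian. The statements for $\ee^t$ and $\so$ follow by exchanging the two products and from $S(L)=L$.
\end{proof}

A \emph{comonoid morphism} is a canonical relation $L:D\to D'$ with $\Delta'\circ L=(L\times L)\circ\Delta$ and $\eps'\circ L=\eps$, all compositions being strongly transversal. A \emph{morphism of hopfoids} is a comonoid morphism $L$, together with a canonical relation $K:C\to C'$, such that
\begin{gather*}
\mm'\circ(L\times L)=L\circ\mm,\qquad S'\circ L=L\circ S,\\
\tg'\circ L=K\circ\tg,\qquad\so'\circ L=K\circ\so,\qquad L\circ\ee=\ee'\circ K.
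\end{gather*}
This is the definition in~\cite[\S4.5]{C}, except that we impose no transversality on these five identities. It is conjectured there that $(L,L_c)$ is a morphism of hopfoids whenever $L$ is a Lagrangian double subgroupoid whose reduction is strongly transversal.

\begin{ex}
Let $G$ be a nontrivial connected Lie group. Let $D=T^*G$, so that $H=\mathfrak g^*$ and $V=G$, and let $D'=pt$. Then $L=H$ is a Lagrangian double subgroupoid. The relation $\tg:D\to pt$ is given by $V$, which meets $L$ transversally in one point. So the reduction is strongly transversal. But $\eps'\circ L=H$ and $\eps=V$, so $L$ is not even a comonoid morphism. The conjecture is therefore false.
\end{ex}

To state what is true, call a canonical relation $L$ a \emph{comorphism} if it has the following three properties. It is a subgroupoid for $\bu$. The set $L\cap(V\times V')$ is the graph of a smooth map $f:V\to V'$. The map $(a,a')\mapsto(\beta(a),a')$ is a diffeomorphism $L\to V\times_{V'}D'$. We then call $a$ the \emph{lift} of $a'$ at $\beta(a)$. The following description is essentially Zakrzewski's~\cite{Z1,Z2}. We give a proof because we do not assume compatibility with inversion.

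\begin{lem}\label{lem:comorphism}
Comonoid morphisms are the same as comorphisms.
\end{lem}

\begin{proof}
Write $L^t(a')=\{a:(a,a')\in L\}$. The comonoid identities say that $L^t(p'\bu q')=L^t(p')\bu L^t(q')$ and $L^t(V')=V$.

Let $L$ be a comonoid morphism. Strong transversality of $\eps'\circ L$ shows that $L\cap(D\times V')$ is a transversal intersection and is the graph of a smooth map $f:V\to V'$. From $a'=a'\bu\beta(a')$ we get $f\beta(a)=\beta(a')$ for $(a,a')\in L$. If $f(v)=\beta(a')$, then $\beta(a')=\overline{a'}\bu a'$ gives $a\in L^t(a')$ with $\beta(a)=v$ and $\bar a\in L^t(\overline{a'})$. Any $a_1\in L^t(a')$ with $\beta(a_1)=v$ satisfies $a_1\bu\bar a\in L^t(V')=V$, so $a_1=a$. Hence $L$ is a subgroupoid, and $L\to V\times_{V'}D'$ is a bijection between manifolds of equal dimension.

Suppose that $(\xi,0)\in T_{(a,a')}L$ and $T\beta(\xi)=0$. Put $\zeta=\xi\bu0_{\bar a}$. Then $(\zeta,0,0)$ is tangent to $(L\times L)\circ\Delta=\Delta'\circ L$, so $(\zeta,0)\in TL$. This vector is tangent to the graph of $f$, so $\zeta=T\beta(\zeta)=0$, and $\xi=0$. Thus the bijection is a diffeomorphism.

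Conversely, let $L$ be a comorphism. Lifts of units are units. If $k$ is a lift of $p'\bu q'$, then $k=p\bu q$, where $q$ is the lift of $q'$ at $\beta(k)$ and $p=k\bu\bar q$ is a lift of $p'$. This gives the two identities. The three compositions are transversal because, respectively, $\bu$ is a submersion, $\beta:L\to V$ is a submersion, and the image of $TL\to TD'$ contains $\ker T\beta$. In each of them the intermediate points are smooth functions of the endpoints, and the composite is closed. So they are strongly transversal.
\end{proof}

\begin{thrm}\label{thrm:morphisms}
Let $D$ and $D'$ be full symplectic double groupoids. The following are equivalent for a canonical relation $L:D\to D'$.
\begin{enumerate}[(a)]
\item There is $K$ such that $(L,K)$ is a morphism of hopfoids.
\item $L$ is a comonoid morphism and $\mm'\circ(L\times L)=L\circ\mm$.
\item $L$ is a Lagrangian double subgroupoid and a comorphism, its base map $f$ is injective on $M$, and $\dom L_c=C$.
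\end{enumerate}
In this case $K=L_c$.
\end{thrm}

\begin{proof}
Clearly (a) implies (b). By Lemma~\ref{lem:comorphism}, $L$ is a comorphism under each of the three conditions.

Assume (b). If $v,w\in V$ are composable, then $f(vw)=a'b'$ with $(v,a'),(w,b')\in L$. Applying $\beta$ gives $f(vw)=f(v)f(w)$, so $f$ is a functor. Also, if $(a,a'),(b,b')\in L$ and $a'b'$ is defined, then $ab$ is defined and $(ab,a'b')\in L$. Three consequences follow.
\begin{itemize}
\item If $m_1,m_2\in M$ have the same image under $f$, then $m_1m_2$ is defined, so $m_1=m_2$.
\item The lift $x$ of an element of $H'$ at a point of $M$ satisfies $xx=x$, so $x\in H$.
\item Let $(a,a')\in L$, and let $b$ be the lift of $(a')^{-1}$ at $\beta(a)^{-1}$. Then $ab$ is the lift of $\lambda(a')$ at a point of $M$, so $b=a^{-1}$.
\end{itemize}
Thus $L$ is a subgroupoid for the first product, with units $L\cap(H\times H')\cong M\times_{M'}H'$. Its source map is $(v,a')\mapsto(\rho(v),\rho(a'))$ on $V\times_{V'}D'$. This is a submersion because $\rho:V\to M$ and the corner map $(\beta,\rho)$ of $D'$ are. So $L$ is a Lagrangian double subgroupoid.

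Finally, let $c\in C$ and $m=c^{-1}c$. Since $(m,f(m))\in L$, condition (b) gives $f(m)=a'c'$ with $(c,c')\in L$. Then $\rho(c')=f(m)=\beta(c')$, so $c'\in C'$. This proves (c).

Assume (c). Suppose that $(a,a'),(b,b')\in L$ and $\rho(a')=\lambda(b')$. Then $\rho(a)$ and $\lambda(b)$ are lifts of the same element, at two points of $M$ with the same image under $f$. So they are equal, and $(ab,a'b')\in L$. Thus $\mm'\circ(L\times L)\subseteq L\circ\mm$.

Conversely, let $(ab,d')\in L$. By fullness there is $b_0'\in D'$ with $\rho(b_0')=\rho(d')$ and $\beta(b_0')=f\beta(b)$. Its lift $b_0$ at $\beta(b)$ has the same right and lower sides as $b$. Hence $b=(c\bu\lambda(b_0))\,b_0$ for some $c\in C$. Choose $c'$ with $(c,c')\in L_c$, and put $b'=(c'\bu\lambda(b_0'))\,b_0'$. Then $(b,b')\in L$ and $(a,d'(b')^{-1})\in L$. This proves (b).

Assume (b) and (c). A double subgroupoid commutes with $S$. So $L$ commutes with $\mm$, $\Delta$ and $S$, and therefore with $id\star S=\ee\circ\tg$. Put $K=\tg'\circ L\circ\ee$. Since $\tg\circ\ee$ and $\tg'\circ\ee'$ are identities, we get $\tg'\circ L=K\circ\tg$ and $L\circ\ee=\ee'\circ K$. Composing the first with $S$ gives $\so'\circ L=K\circ\so$.

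Any $K$ with $\tg'\circ L=K\circ\tg$ equals $K\circ\tg\circ\tg^t=\tg'\circ L\circ\tg^t$. By Proposition~\ref{prop:reduce} this is the canonical relation $L_c$. This proves (a) and the last claim.
\end{proof}

Comorphisms are closed under composition, since one can lift twice, and the identity in (b) is preserved by composition. So the relations in Theorem~\ref{thrm:morphisms} form a genuine category. Theorems~\ref{thrm:main} and~\ref{thrm:morphisms} together give an isomorphism of categories. On one side are the involutive weak Hopf algebra objects, with the multiplicative comonoid morphisms. On the other are the full symplectic double groupoids, with the Lagrangian double subgroupoids satisfying (c).

\end{document}
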